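# Weakly nonlinear analysis of Hele–Shaw flows at arbitrary interface slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the mode-coupling expansion for two viscous fluids in a Hele–Shaw cell can be summed for single-valued interfaces of any finite slope and for any viscosity contrast. The basis is a spectral representation, with a positive measure, of the operator that converts the pressure jump into the interface velocity. The ordinary series of this operator converges if and only if the largest slope is at most one. Multiplying its terms by explicit scalar weights gives approximations that converge at every slope. Their error at order $N$ is at most $2\zeta^{N+1}/(1-\zeta)$, where $\zeta=\tan(\theta/2)$ and $\theta$ bounds the inclination of the interface. No polynomial approximation has a better geometric rate. The resummation extends to the radial geometry with injection and rotation. Finally, in the channel with surface tension, we prove that solutions of the resummed mode equations converge to the true evolution for as long as the interface remains a smooth graph.

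## I. INTRODUCTION

Viscous fingering in a Hele–Shaw cell [1] is a standard model of pattern growth at a moving boundary. Its equation of motion is nonlocal, and exact solutions are scarce when the surface tension $B$ and the viscosity contrast $A$ are both arbitrary. Much analytical work therefore relies on expansions in the interface amplitude, which Miranda and Widom [2] developed for this problem.

Alvarez-Lacalle, Casademunt and Ortín [3] organized the expansion to all orders and computed the cubic couplings in the channel. They gave $\max|\eta_x|<1$ as the condition for convergence, where $y=\eta(x,t)$ is the interface. A radial counterpart appears in Ref. [4]. A finger exceeds this slope long before it is fully formed. A partial resummation tested in Ref. [3] stayed accurate for longer, but it has no error estimate. The criterion itself was inferred from the expansions of the integral kernel and the curvature. For $A\neq0$ one must also solve an integral equation, and that argument excludes neither new singularities of the solution nor cancellations.

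Related series have been studied for the Dirichlet–Neumann operator. Its analyticity at small amplitude is classical [5] and underlies the Craig–Sulem expansion [6]. Recent versions [7,8] sharpen the function spaces but still assume a sufficiently small deformation. Nicholls and Reitich [9] proved analyticity near the whole real amplitude axis, and Bruno and Reitich [10] used Padé approximants and conformal changes of variable to enlarge the range of boundary perturbation series. For two fluids, explicit estimates are known when $\sum_k|k||\eta_k|$ is below an $A$-dependent constant [11], and low-order models are derived in Ref. [12]. To our knowledge, the exact complex domain of analyticity, and hence the best resummation and its error, have not been determined.

We determine that domain here. It is a plane with two straight cuts, and it does not depend on $A$. This settles the criterion of Ref. [3] for the operator series, including the endpoint. More importantly, it removes the slope restriction: the same couplings, suitably weighted, converge for every graph, at the optimal rate. The passage from positive dissipation to a spectral measure is borrowed from the theory of composites [13]. There the variable is a conductivity ratio, whereas here it is the amplitude of the interface.

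Section II sets up the equations. Section III treats the channel geometry and Section IV the rotating radial cell. Section V proves convergence of the time evolution and discusses the exact finger solution. Section VI collects the conclusions and the remaining limitations.

## II. VORTEX SHEET FORMALISM AND MOBILITY OPERATOR

### A. Channel geometry

We use the dimensionless equations of Ref. [3], in the comoving frame and with period $2\pi$. Fluid 1 lies below fluid 2. Set
$$A=\frac{\mu_2-\mu_1}{\mu_2+\mu_1}\in[-1,1],\qquad a_1=\frac{1-A}2,\qquad a_2=\frac{1+A}2 .$$
The velocity potentials $\varphi_1,\varphi_2$ are harmonic and have finite Dirichlet integrals. On the interface,
$$a_1\varphi_1-a_2\varphi_2=f[\eta]\equiv\eta+B\frac{\eta_{xx}}{(1+\eta_x^2)^{3/2}},\qquad \eta_t=\partial_y\varphi_j-\eta_x\partial_x\varphi_j . \tag{1}$$

The Dirichlet–Neumann operator $G[\eta]$ maps the boundary value of $\varphi_1$ to $\partial_y\varphi_1-\eta_x\partial_x\varphi_1$. By reflection, the corresponding map for $\varphi_2$ is $-G[-\eta]$. Thus
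$$\eta_t=V[\eta]\equiv M[\eta]f[\eta],\qquad M[\eta]=\left(a_1G[\eta]^{-1}+a_2G[-\eta]^{-1}\right)^{-1}. \tag{2}$$
We call $M$ the mobility, and write $M^A$ when the contrast matters. For $A=-1$ it equals $G$.

Let $D=-i\partial_x$ and $\Lambda=|D|$, and define
$$\langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}f\bar g\,dx,\qquad \|f\|_s^2=\sum_{k\ne0}|k|^{2s}|f_k|^2 .$$
For Lipschitz $\eta$, the operators $G$ and $M$ map $H^{1/2}$ modulo constants onto the zero-mean part of $H^{-1/2}$. Calligraphic letters denote their normalized forms, such as $\mathcal M=\Lambda^{-1/2}M\Lambda^{-1/2}$. These act on zero-mean $L^2$ functions, and $\|\cdot\|$ is the operator norm there. For a flat interface $\mathcal G=\mathcal M=I$.

We shall also use
$$\langle\Lambda f,g\rangle=\frac1{4\pi^2}\iint\Delta f\,\overline{\Delta g},\qquad \Delta f=\frac{f(x)-f(x')}{x-x'} . \tag{3}$$
Here $\iint$ means $\int_0^{2\pi}dx\int_{\mathbb R}dx'$. By periodicity, the roles of $x$ and $x'$ can be interchanged.

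To connect with the vortex sheet formulation [3,14], take $\eta=\varepsilon h$ with $h$ smooth and define
$$S(\varepsilon)g=\frac i\pi\,P\!\!\int_{\mathbb R}\frac{[1+i\varepsilon h_x(x)]\,g(x')}{x-x'+i\varepsilon[h(x)-h(x')]}\,dx'=(\operatorname{sgn}D)g+\frac i\pi\,\partial_x\,P\!\!\int_{\mathbb R}\ln(1+i\varepsilon\Delta h)\,g(x')\,dx' . \tag{4}$$
Let $S_e$ and $S_o$ be its even and odd parts in $\varepsilon$. For a sheet of strength $2g$, the Birkhoff integral for the mean velocity $\vec U$ gives $\eta_t=-iS_eg$ and $\vec U\cdot(1,\eta_x)=-S_og$. The pressure condition is $g=f_x+A\,\vec U\cdot(1,\eta_x)$. Therefore
$$M[\varepsilon h]=S_e(1+AS_o)^{-1}D . \tag{5}$$

### B. Radial geometry

Now fluid 2 is inside the curve $r(\phi,t)$ and is injected at rate $Q$. The cell has gap $b$ and rotates with angular velocity $\Omega$. Put
$$\tilde\Omega=\frac{b^2\Omega^2(\rho_2-\rho_1)}{12(\mu_1+\mu_2)},\qquad \tilde\sigma=\frac{b^2\sigma}{12(\mu_1+\mu_2)},$$
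where $\rho_j$ are the densities and $\sigma$ is the surface tension.

The change of variables $(x,y)=(\phi,\ln r)$ preserves harmonic functions and fluxes, and places fluid 2 below. After the source flow is subtracted, Darcy's law and $p_2-p_1=\sigma\kappa$ give
$$r\,r_t=\frac Q{2\pi}+M^{-A}[\ln r]\left(-\frac{AQ}{2\pi}\ln r+\frac{\tilde\Omega}2r^2-\tilde\sigma\kappa\right), \tag{6}$$
with $\kappa$ the curvature. One operator thus governs both geometries.

## III. ANALYSIS TO ALL ORDERS. CHANNEL GEOMETRY

### A. Couplings of arbitrary order

We first put the couplings of Ref. [3] in a compact form. Write $S=\sum\varepsilon^nS_n$ and $M[\varepsilon h]=\sum\varepsilon^nM_n[h]$.

The operator $D^{n-1}\operatorname{sgn}D$ has kernel $i^n(n-1)!/[\pi(x-x')^n]$. Expanding the logarithm in Eq. (4) therefore gives the familiar Calderón commutators,
$$S_0=\operatorname{sgn}D,\qquad S_n=\frac1{n!}\,D\,[\cdots[D^{n-1}\operatorname{sgn}D,h],\dots,h], \tag{7}$$
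with $n$ brackets. Equation (5) yields
$$M_n=T_nD,\qquad T_n=\frac{1+(-1)^n}2S_n-A\sum_{j\ \mathrm{odd},\ j\le n}T_{n-j}S_j . \tag{8}$$
The part of the velocity of degree $n+1$ is
$$V_n[\eta]=M_n[\eta]\eta+B\sum_{2j\le n}\binom{-3/2}{j}M_{n-2j}[\eta]\left(\eta_x^{2j}\eta_{xx}\right). \tag{9}$$
In particular $M_1=A(\Lambda h\Lambda-DhD)$ and $M_2=S_2D+A^2S_0S_1^2D$. These give the quadratic and cubic couplings of Refs. [2,3].

In Fourier space the commutator in Eq. (7) takes an $n$th finite difference of $k^{n-1}\operatorname{sgn}k$. This vanishes when all the wave numbers involved have the same sign. Hence *if $h$ is a trigonometric polynomial, every $M_n[h]$ with $n\ge1$ has finite rank*. Reference [15] noted this for one fluid and a sinusoidal profile.

### B. Continuation in the amplitude and spectral representation

Let $h$ be real and Lipschitz, with slope $p=h_x$ satisfying $|p|\le1$. The substitution
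$$\varepsilon=\frac{2\zeta}{1-\zeta^2},\qquad \lambda\equiv\sqrt{1+\varepsilon^2}=\frac{1+\zeta^2}{1-\zeta^2} \tag{10}$$
maps the disk $|\zeta|<1$ conformally onto the cut plane
$$\Sigma=\mathbb C\setminus\{i\tau:\ \tau\in\mathbb R,\ |\tau|\ge1\}.$$

For real $\varepsilon$, flatten the lower fluid by setting $u(x,y)=\varphi(x,\varepsilon h(x)+\lambda y)$ for $y<0$. The vertical stretching by $\lambda$ is the essential step. The Dirichlet integrand, including the Jacobian, becomes
$$\lambda|u_x|^2-2\varepsilon p\operatorname{Re}(u_x\bar u_y)+\lambda^{-1}(1+\varepsilon^2p^2)|u_y|^2 .$$
Since $\lambda\pm\varepsilon=(1\pm\zeta)/(1\mp\zeta)$, the Dirichlet form is
$$\mathcal E_\zeta(u,u)=\frac1{2\pi}\int\left[\frac{1+\zeta}{1-\zeta}\,\frac{|u_x-pu_y|^2}2+\frac{1-\zeta}{1+\zeta}\,\frac{|u_x+pu_y|^2}2+\frac{1-\zeta^2}{1+\zeta^2}\,(1-p^2)|u_y|^2\right]dx\,dy . \tag{11}$$

This expression defines a bounded sesquilinear form that is holomorphic in the entire disk. Each of the three coefficients has real part at least
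$$c(\zeta)=\frac{1-|\zeta|}{1+|\zeta|}.$$
The quantities they multiply are nonnegative and add up to $|\nabla u|^2$. Consequently
$$\operatorname{Re}\mathcal E_\zeta(u,u)\ge c(\zeta)\,\mathcal E_0(u,u). \tag{12}$$

By the Lax–Milgram lemma, each $f\in H^{1/2}$ has a unique finite-energy extension $u$ such that $\mathcal E_\zeta(u,w)=0$ for all $w$ of zero trace. This extension depends holomorphically on $\zeta$. Define $\langle Gf,g\rangle=\mathcal E_\zeta(u,w)$, where $w$ is any extension of $g$. For real $\zeta$ this is the variational definition of $G[\varepsilon h]$. Taking $w=u$ shows that $\operatorname{Re}\mathcal G\ge0$ throughout the disk.

Call a holomorphic operator function $F$, on a connected open set containing $0$, *positive* if $F(0)=I$ and $\operatorname{Re}F\ge0$. Apply Harnack's inequality to the harmonic functions $\operatorname{Re}\langle Fg,g\rangle$. It shows that at each point $\operatorname{Re}F$ is bounded below by a positive multiple of $I$, so $F$ is invertible. On the disk,
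$$\operatorname{Re}F(\zeta)\ge c(\zeta)I,\qquad \|F(\zeta)^{-1}\|\le1/c(\zeta). \tag{13}$$
The inverse is again positive, because $\operatorname{Re}\langle F^{-1}g,g\rangle=\operatorname{Re}\langle Fw,w\rangle$ with $w=F^{-1}g$. In particular $\|F\|\le1/c$ as well.

Positivity is also preserved by convex combinations and by $\zeta\to-\zeta$. Equation (2) uses only these three operations, so $\mathcal M$ is positive for every $A$.

The operator form of the Herglotz theorem states that a positive function on the disk can be written as
$$\int\frac{e^{i\vartheta}+\zeta}{e^{i\vartheta}-\zeta}\,dW(\vartheta),$$
with a unique positive operator-valued measure $W$ of total mass $I$. For real $\zeta$ the operator $\mathcal M$ is self-adjoint, so $W$ is even in $\vartheta$. Averaging the kernel over $\pm\vartheta$ gives
$$\frac{1-\zeta^2}{1-2\zeta\cos\vartheta+\zeta^2}=1+2\sum_{n\ge1}\zeta^n\cos n\vartheta .$$
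Setting $\xi=\cos\vartheta$ and using Eq. (10), we reach the basic formula.

**Result 1.** *For every $A\in[-1,1]$ and every Lipschitz $h$ with $|h_x|\le1$, the mobility is holomorphic in $\Sigma$, and*
$$\mathcal M[\varepsilon h]=\int_{-1}^1\frac{dW(\xi)}{\sqrt{1+\varepsilon^2}-\xi\varepsilon}=I+\sum_{n\ge1}\mathcal C_n\zeta^n,\qquad \|\mathcal C_n\|\le2 . \tag{14}$$
*The shape $h$ and the contrast $A$ enter only through the positive measure $W$, whose mass is $I$.*

### C. Exact condition for convergence

*Convergence.* Put $s=1-\xi^2$ and expand the kernel in Eq. (14):
$$\frac{\sqrt{1+\varepsilon^2}+\xi\varepsilon}{1+s\varepsilon^2}=\sum_n\gamma_n(\xi)\varepsilon^n .$$
The odd coefficients are $\gamma_{2j+1}=\xi(-s)^j$, and their modulus is at most $(2j+1)^{-1/2}$.

For the even ones, write $\sqrt{1-z}=1-\sum_{l\ge1}b_lz^l$, with $b_l>0$, and put $d_j=4^{-j}\binom{2j}j$. The series of $(1-z)^{-1/2}$ and $(1-z)^{-3/2}$ give
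$$1-\sum_{l\le j}b_l=d_j,\qquad \sum_{l\le j}l\,b_l=j\,d_j .$$
Hence
$$(-1)^j\gamma_{2j}=d_js^j-\sum_{l\le j}b_l\,(s^{j-l}-s^j).$$
The arithmetic–geometric mean inequality gives $0\le s^{j-l}-s^j\le l/j$. Both terms on the right therefore lie in $[0,d_j]$, and $d_j\le(2j)^{-1/2}$. Integrating against $W$ and rescaling,
$$\|\mathcal M_n[\eta]\|\le n^{-1/2}\left(\max|\eta_x|\right)^n,\qquad n\ge1 . \tag{15}$$

The series also converges at $\varepsilon=1$. Indeed, $(1+s)\sum_{n\le N}\gamma_n$ differs from the $N$th partial sum of $\sqrt{1+\varepsilon^2}+\xi\varepsilon$ at $\varepsilon=1$ by $s(\gamma_{N-1}+\gamma_N)$. The partial sum converges and the difference tends to zero, both uniformly in $\xi$.

*Divergence for $A=0$.* Suppose now that $\max|h_x|=1$. Equations (3)–(5) give
$$4\pi^2\langle M^{A=0}[\varepsilon h]h,h\rangle=\iint\left\{(\Delta h)^2-\ln[1+\varepsilon^2(\Delta h)^2]\,h_x(x)h_x(x')\right\}.$$
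Insert $h_x(x')=\Delta h-(x-x')\partial_{x'}\Delta h$ and integrate by parts. For $n\ge1$,
$$\int(\Delta h)^nh_x(x')\,dx'=\frac n{n+1}\int(\Delta h)^{n+1}dx' .$$
Applying this in both variables and summing the logarithmic series, we find
$$\langle M^{A=0}[\varepsilon h]h,h\rangle=\frac1{4\pi^2\varepsilon^2}\iint\ln[1+\varepsilon^2(\Delta h)^2]. \tag{16}$$
This is the periodic form of an identity of Constantin, Córdoba, Gancedo and Strain [16].

Equation (16) passes from smooth to Lipschitz $h$ by mollification. The coefficients in Eq. (11) then converge boundedly almost everywhere, so the operators converge strongly. By analytic continuation it holds throughout $\Sigma$.

Take $\varepsilon=i\tau\pm\delta$, with $\tau>1$ and $\delta\downarrow0$. The imaginary part of the logarithm has the sign $\pm$ everywhere. It tends to $\pm\pi$ on the set $|\Delta h|>1/\tau$, which has positive measure. So Eq. (16) is discontinuous across the cut at every such $i\tau$.

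*Divergence for any $A$.* Equation (2) implies
$$M^A[\varepsilon h]^{-1}+M^A[-\varepsilon h]^{-1}=2\,M^{A=0}[\varepsilon h]^{-1}. \tag{17}$$
Suppose $\mathcal M^A$ extended holomorphically to $\Sigma$ together with a disk about $i\tau$. The symmetry $\mathcal M(\bar\varepsilon)=\mathcal M(\varepsilon)^*$ would extend it to a disk about $-i\tau$ too. Since $\Sigma$ is dense, it would be positive on the enlarged domain. All the inverses in Eq. (17) would then exist there, and $\mathcal M^{A=0}$ would extend across the cut. This contradicts Eq. (16).

*The velocity.* For $h\in C^3$ set
$$v(\varepsilon)=\frac{V[\varepsilon h]}\varepsilon=M[\varepsilon h]f_\varepsilon,\qquad f_\varepsilon=h+Bh_{xx}(1+\varepsilon^2h_x^2)^{-3/2}.$$
For $\varepsilon\in\Sigma$ the number $1+\varepsilon^2h_x^2$ avoids $(-\infty,0]$. So $v$ is holomorphic in $\Sigma$, with values in $H^{-1/2}$. We check that for $B>0$ the singularities of its two factors cannot cancel.

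Since $h_x$ vanishes somewhere, there are points $x_0$ with $h_{xx}(x_0)\ne0$ and $|h_x(x_0)|=1/\tau$, for $\tau>1$ arbitrarily close to $1$. For $\varepsilon=i\tau+\delta$, uniformly for bounded $X$,
$$\delta^{3/2}f_\varepsilon(x_0+\delta X)\longrightarrow Bh_{xx}(x_0)\left[\frac{2i}\tau-2\tau^2h_x(x_0)h_{xx}(x_0)X\right]^{-3/2}.$$
The limit is not constant, and the double integral in Eq. (3) is scale invariant. Fatou's lemma gives $\|f_\varepsilon\|_{1/2}\ge\mathrm{const}\cdot\delta^{-3/2}$.

On the other hand, $\operatorname{Re}(1/\varepsilon)=(1-|\zeta|^2)\operatorname{Re}\zeta/(2|\zeta|^2)$, so $c(\zeta)\ge\mathrm{const}\cdot\delta$. Equation (13) now yields
$$\|v\|_{-1/2}\ge c(\zeta)\|f_\varepsilon\|_{1/2}\ge\mathrm{const}\cdot\delta^{-1/2}\to\infty .$$

**Result 2.** *For every $A$ and every Lipschitz interface, $\sum\mathcal M_n[\eta]$ converges in norm if and only if $\max|\eta_x|\le1$. For $\eta\in C^3$, the velocity series $\sum V_n[\eta]$ converges in $H^{-1/2}$ if $\max|\eta_x|<1$. It diverges if $\max|\eta_x|>1$, provided $B>0$ or $A=0$.*

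### D. Resummation for arbitrary slope

Let $m=\tan\theta>0$ be any upper bound for $|\eta_x|$. Apply Eq. (14) with $h=\eta/m$ and $\varepsilon=m$. The corresponding point of the disk is
$$\zeta_m=\frac m{1+\sqrt{1+m^2}}=\tan\frac\theta2<1 .$$
The series in $\zeta$ therefore converges however large $m$ is.

It needs no new couplings. For $n\ge1$,
$$\varepsilon^n=(2\zeta)^n\sum_{j\ge0}\binom{n+j-1}j\zeta^{2j}.$$
Truncation at order $\zeta^N$ thus gives
$$M^{(N)}=\sum_{n=0}^Nw_{n,N}M_n[\eta],\qquad V^{(N)}=\sum_{n=0}^Nw_{n,N}V_n[\eta], \tag{18}$$
where $w_{0,N}=1$ and
$$w_{n,N}=(1-\zeta_m^2)^n\sum_{0\le2j\le N-n}\binom{n+j-1}j\zeta_m^{2j}. \tag{19}$$
The weights lie between $0$ and $1$ and do not depend on $A$ or $B$. For instance, the cubic equation becomes
$$\eta_t=V_0+(1-\zeta_m^2)V_1+(1-\zeta_m^2)^2V_2 .$$

The error in $M^{(N)}$ is the tail of Eq. (14). For the velocity, fix $q\in(\zeta_m,1)$. On the circle $|\zeta|=\zeta_m/q$, the norm $\|v\|_{-1/2}$ is bounded in terms of $q$, $m$, $B$ and $\|h\|_{C^3}$. Cauchy's estimates then bound the tail of its $\zeta$-series by $Cq^N$.

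For smooth $h$ the same is true in every Sobolev norm. To see this, replace $h$ by $h(\cdot+\alpha)$. The form (11) and $f_\varepsilon$ depend smoothly on $\alpha$, while the bounds (12) and (13) do not depend on $\alpha$. Every $\alpha$-derivative of $v$ is therefore bounded in $H^{-1/2}$ on that circle. By translation invariance, these are its $x$-derivatives.

The rate cannot be improved. Take $\max|h_x|=1$, and suppose that polynomials $R_N(\varepsilon)$ of degree $N$ approximate $\mathcal M[\varepsilon h]$ on $[-m,m]$ with error $O(q^N)$, where $q<\zeta_m$. Choose $q<q'<\zeta_m$ and consider the ellipse with foci $\pm m$ and semiaxes $\frac m2(1/q'\pm q')$.

By Bernstein's inequality, a polynomial of degree $N$ is bounded inside this ellipse by $(q')^{-N}$ times its maximum on $[-m,m]$. So $\sum(R_{N+1}-R_N)$ converges there and continues $\mathcal M$ holomorphically. But the minor semiaxis exceeds $\frac m2(1/\zeta_m-\zeta_m)=1$, so the ellipse contains part of the cuts. This contradicts Section III C. The same argument applies to $V$ when $B>0$ or $A=0$.

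**Result 3.** *For every $A\in[-1,1]$ and every Lipschitz interface with $|\eta_x|\le m$,*
$$\left\|\mathcal M[\eta]-\mathcal M^{(N)}[\eta]\right\|\le\frac{2\zeta_m^{N+1}}{1-\zeta_m}. \tag{20}$$
*No polynomials of degree $N$ in $\eta$ approximate $\mathcal M$ on this class with error $O(q^N)$ for some $q<\zeta_m$. For $\eta\in C^3$ and each $q\in(\zeta_m,1)$,*
$$\|V[\eta]-V^{(N)}[\eta]\|_{-1/2}\le C(q,m,B,\|\eta\|_{C^3})\,q^N . \tag{21}$$
*For smooth $\eta$, this rate holds uniformly in $x$ for the velocity and each of its derivatives.*

## IV. APPLICATION TO THE ROTATING RADIAL CELL

### A. Expansion in the logarithm of the radius

Write $r=R(t)e^{\eta(\phi,t)}$, with $R\dot R=Q/2\pi$. Equation (6) becomes
$$R^2\eta_t=\frac Q{2\pi}(e^{-2\eta}-1)+e^{-2\eta}M^{-A}[\eta]\left(-\frac{AQ}{2\pi}\eta+\frac{\tilde\Omega R^2}2e^{2\eta}-\frac{\tilde\sigma e^{-\eta}}R\,\frac{1+\eta_\phi^2-\eta_{\phi\phi}}{(1+\eta_\phi^2)^{3/2}}\right). \tag{22}$$
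All the statements of Section III about the mobility hold with the slope replaced by $r_\phi/r$.

With $\eta=\varepsilon h$ and $|h_\phi|\le1$, the other factors in Eq. (22) are holomorphic in $\Sigma$. The weights (19) therefore sum the velocity of every smooth interface $r(\phi)>0$, with error $O(q^N)$ for each $q>\zeta_m$, at any injection and rotation rates.

### B. Expansion in the displacement

The usual radial series [2–4] is in powers of the displacement. More generally, consider the curves $z_\varepsilon=e^{i\phi}+\varepsilon d(\phi)$, with $d$ Lipschitz and possibly complex. The mobility is $(a_2G_{\rm in}^{-1}+a_1G_{\rm out}^{-1})^{-1}$, where $G_{\rm in}$ and $G_{\rm out}$ give the flux out of each fluid per unit $\phi$. Put
$$\Gamma(\phi,\phi')=\frac{d(\phi)-d(\phi')}{e^{i\phi}-e^{i\phi'}} .$$

Let $U\ne\mathbb C$ be a simply connected domain that contains $0$ and is symmetric about the real axis. Assume that $1+\varepsilon\Gamma(\phi,\phi')\ne0$ for all $\varepsilon\in U$ and all distinct points of the circle. Let $\zeta(\varepsilon)$ be the Riemann map of $U$ onto the disk, with $\zeta(0)=0$ and $\zeta'(0)>0$.

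The maps $e^{i\phi}\mapsto z_\varepsilon$ are injective, holomorphic in $\zeta$, and equal to the identity at $\zeta=0$. Such a family is called a holomorphic motion. By the theorems of Słodkowski and Bers–Royden [17], it extends to quasiconformal homeomorphisms $\Phi_\zeta$ of the plane. Their Beltrami coefficients $\nu_\zeta=\partial_{\bar z}\Phi_\zeta/\partial_z\Phi_\zeta$ depend holomorphically on $\zeta$ in $L^\infty$ and satisfy $|\nu_\zeta|\le|\zeta|$.

For real $\zeta$, set $u=\varphi\circ\Phi_\zeta$ and $w=(u_z,u_{\bar z})^T$. The Dirichlet integrand becomes
$$\frac{2\left(|u_z-\bar\nu_\zeta u_{\bar z}|^2+|u_{\bar z}-\nu_\zeta u_z|^2\right)}{1-|\nu_\zeta|^2}=2\,w^\dagger(I-Y)(I+Y)^{-1}w,\qquad Y=\begin{pmatrix}0&\overline{\nu_{\bar\zeta}}\\ \nu_\zeta&0\end{pmatrix}. \tag{23}$$
The right side is holomorphic in the disk, and $\|Y\|\le|\zeta|$. Treating the two Beltrami coefficients as independent is the device of simultaneous uniformization [18].

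With $w=(I+Y)w'$, the real part of the right side is
$$2\left(|w'|^2-|Yw'|^2\right)\ge2c(\zeta)|w|^2 .$$
This is Eq. (12), for both the inner and the outer fluid. The rest of Section III B applies unchanged.

**Result 4.** *For every $A$, the radial mobility is holomorphic in $U$, and $\mathcal M=I+\sum_{n\ge1}\mathcal C_n\zeta(\varepsilon)^n$ with $\|\mathcal C_n\|\le2$. Each $\mathcal C_n$ is a linear combination of the ordinary couplings of order at most $n$.*

For $r=R(1+\varepsilon h)$ we have $d=he^{i\phi}$ and
$$\Gamma=\frac{h(\phi)+h(\phi')}2-\frac i2\,[h(\phi)-h(\phi')]\cot\frac{\phi-\phi'}2 .$$
Two choices of $U$ are useful.

First, take the disk $|\varepsilon|<1/\ell$, where
$$\ell^2=\sup|\Gamma|^2=\sup\left\{h(\phi)h(\phi')+\frac{[h(\phi)-h(\phi')]^2}{4\sin^2[(\phi-\phi')/2]}\right\}.$$
The ordinary couplings then obey $\|\mathcal M_n\|\le2\ell^n$, uniformly in $A$.

Second, for nonconstant $h$, the values of $\Gamma$ lie in the rectangle
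$$\min(0,\min h)\le\operatorname{Re}\Gamma\le\max(0,\max h),\qquad|\operatorname{Im}\Gamma|\le\max|h_\phi| .$$
Take for $U$ the set of $\varepsilon$ such that $-1/\varepsilon$ lies outside this rectangle, together with $\varepsilon=0$. It is simply connected and contains every real $\varepsilon$ with $1+\varepsilon h>0$. The standard series of the mobility can thus be summed geometrically for every Lipschitz interface $r(\phi)>0$.

Overhangs are also allowed. If $z_\varepsilon$ is a regular embedded $C^1$ curve for $0\le\varepsilon\le1$, then $|1+\varepsilon\Gamma|$ is bounded below there by compactness. A thin neighborhood of $[0,1]$ can then serve as $U$.

## V. TIME-DEPENDENT SOLUTIONS AND THEIR RESUMMED APPROXIMATION

### A. Convergence of the mode equations

So far we have approximated the velocity of a given interface. We now show that the errors stay small during the evolution.

Let $B>0$, and let $\eta$ be a smooth solution of Eq. (2) on $[0,T]$ with $|\eta_x|\le m_0<m$. Let $P_K$ project onto the modes $|k|\le K$. The resummed mode equations are the finite polynomial system
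$$u_t=P_KV^{(N)}[u],\qquad u(0)=P_K\eta(0). \tag{24}$$
Fix $q\in(\zeta_m,1)$ and $s\ge3$, and assume $q^N\le K^{-3}$. Constants $C$ below do not depend on $N$ or $K$.

We need two estimates for real interfaces of slope at most $m$ in a bounded subset of $C^3$.

First, the flattened Dirichlet form is uniformly coercive, and its coefficients are polynomials in the slope. The resolvent identity gives
$$\|\mathcal M[u]-\mathcal M[\tilde u]\|\le C\max|u_x-\tilde u_x| . \tag{25}$$

Second, put $a=(1+u_x^2)^{-3/2}$, so that $a\ge a_0=(1+m^2)^{-3/2}$. For real $g$ of zero mean we claim
$$\langle M[u](ag),g\rangle\ge\frac{a_0}2\|g\|_{1/2}^2-C\|g\|_0^2 . \tag{26}$$
Inserting $\Delta(ag)=a(x)\Delta g+g(x')\Delta a$ in Eq. (3) gives
$$\langle\Lambda(ag),g\rangle\ge a_0\|g\|_{1/2}^2-C\|g\|_0\|g\|_{1/2},\qquad\|ag\|_{1/2}\le C\|g\|_{1/2}.$$

It remains to control $M-\Lambda$. For trigonometric polynomials $u$, the operator $\mathcal M[u]-I$ is compact, by Eq. (20) and the finite-rank property of Section III A. Equation (25) extends this to all $u\in C^1$. Bounded subsets of $C^3$ are precompact in $C^1$, so
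$$\omega_J=\sup_u\|(\mathcal M[u]-I)(1-P_J)\|\to0\qquad(J\to\infty).$$
By self-adjointness,
$$|\langle(M[u]-\Lambda)(ag),g\rangle|\le C\|g\|_{1/2}\left(\omega_J\|g\|_{1/2}+J^{1/2}\|g\|_0\right).$$
Fixing $J$ large and using Young's inequality proves Eq. (26).

Now put $\bar\eta=P_K\eta$ and $e=u-\bar\eta$. The error $e$ has zero mean and vanishes initially. Let $\delta_0=(m-m_0)/2$, and take $K$ large enough that $|\bar\eta_x|\le m_0+\delta_0$. As long as $\|e\|_{C^3}\le\delta_0$, the estimates above apply to $u$, and
$$e_t=P_K\left(V[u]-V[\bar\eta]+\mathcal R\right),\qquad \mathcal R=V^{(N)}[u]-V[u]+V[\bar\eta]-V[\eta].$$
Equations (21) and (25), with the smoothness of $\eta$, give $\|\mathcal R\|_{-1/2}\le C(q^N+K^{-s})$.

The difference of curvatures is $ae_{xx}+\chi e_x$, where $\chi$ is bounded in $C^1$. Hence
$$V[u]-V[\bar\eta]=BM[u](ae_{xx})+M[u](e+B\chi e_x)+(M[u]-M[\bar\eta])f[\bar\eta].$$
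The last two terms have $H^{-1/2}$ norm at most $C(\|e\|_{3/2}+\max|e_x|)\le C\|e\|_2$.

Pair the error equation with $-e_{xx}$. The projection drops out because $P_Ke=e$, and Eq. (26) gives
$$\frac12\frac d{dt}\|e\|_1^2\le-\frac{Ba_0}2\|e\|_{5/2}^2+C\|e\|_2^2+C\left(\|e\|_2+q^N+K^{-s}\right)\|e\|_{5/2}.$$
The interpolation inequality $\|e\|_2\le\|e\|_1^{1/3}\|e\|_{5/2}^{2/3}$ and Young's inequality reduce this to
$$\frac d{dt}\|e\|_1^2\le C\|e\|_1^2+C(q^N+K^{-s})^2 .$$
Gronwall's lemma yields $\|e\|_1\le C(q^N+K^{-s})$.

Finally, $e$ contains only modes $|k|\le K$, so
$$\|e\|_{C^3}\le CK^{5/2}\|e\|_1\le CK^{-1/2}.$$
For large $K$ this is less than $\delta_0/2$. The assumption $\|e\|_{C^3}\le\delta_0$ therefore holds up to time $T$.

**Result 5.** *Let $B>0$ and $A\in[-1,1]$, and let $\eta$ be a smooth channel solution on $[0,T]$ whose slope stays below $m$, with $m$ arbitrarily large. Fix $q\in(\zeta_m,1)$ and $s\ge3$. For all sufficiently large $K$, and all $N$ with $q^N\le K^{-3}$, the solution of Eq. (24) exists on $[0,T]$ and*
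$$\max_{0\le t\le T}\|u(t)-\eta(t)\|_1\le C\left(q^N+K^{-s}\right). \tag{27}$$
*In particular, the interfaces converge uniformly in $x$ and $t$.*

The order $N$ needs to grow only logarithmically with the number of modes.

### B. The exact single-finger solution

Reference [3] tested its expansion on the $B=0$ finger that fills half of the channel. Eliminating the parameter from its conformal map gives, in our units,
$$\sinh\eta=m(t)\cos x,\qquad m(t)=m(0)e^t .$$
The largest slope is exactly $m(t)$. If $F$ is the tip height divided by half the channel width, then
$$m=\sinh\pi F,\qquad\zeta_m=\tanh(\pi F/2). \tag{28}$$

By Result 2, the ordinary mobility series converges precisely for $F\le\pi^{-1}\ln(1+\sqrt2)\simeq0.28$. The value $1/\pi$ quoted in Ref. [3] is the threshold for a pure cosine.

By Result 3, the resummed velocity converges at every finite time. The ratio $\zeta_m$ is about $0.46$ at $F=1/\pi$. It is about $0.92$ at $F=1$, where the tip has essentially reached the Saffman–Taylor shape.

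## VI. CONCLUSION AND PERSPECTIVES

The loss of convergence at unit slope comes from two cuts on the imaginary amplitude axis, and viscosity contrast adds no other singularity. The weights (19) account for these cuts in the optimal way. With them, the weakly nonlinear couplings describe interfaces of any finite slope, with the explicit operator error (20). With surface tension they also reproduce the channel dynamics for as long as the interface is a smooth graph. The case $A=-1$ gives the same operator results for the Craig–Sulem series of two-dimensional deep-water waves.

Three points remain open:

- For $B=0$ and $A\ne0$, divergence above unit slope is proved for the mobility series, but not for its action on the particular forcing $f=\eta$.
- The radial radius $1/\ell$ is shown only to be sufficient. The exact radial criterion obtained here is the one in the variable $\ln r$.
- The time-dependent estimate is proved only in the channel and for $B>0$.

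All the bounds refer to exact arithmetic. High-order couplings involve strong cancellations [15], and a numerical implementation would have to control them separately.

## REFERENCES

[1] P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A **245**, 312 (1958).

[2] J. A. Miranda and M. Widom, Int. J. Mod. Phys. B **12**, 931 (1998); Physica D **120**, 315 (1998).

[3] E. Alvarez-Lacalle, J. Casademunt and J. Ortín, arXiv:nlin/0011049; Phys. Rev. E **64**, 016302 (2001).

[4] E. Alvarez-Lacalle, E. Pauné, J. Casademunt and J. Ortín, Phys. Rev. E **68**, 026308 (2003).

[5] A. P. Calderón, Proc. Natl. Acad. Sci. USA **74**, 1324 (1977); R. Coifman and Y. Meyer, Proc. Sympos. Pure Math. **43**, 71 (1985).

[6] W. Craig and C. Sulem, J. Comput. Phys. **108**, 73 (1993).

[7] D. P. Nicholls, J. Wilkening and X. Zhao, arXiv:2410.19296.

[8] P. Baldi, V. Julin and D. A. La Manna, arXiv:2603.27865.

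[9] D. P. Nicholls and F. Reitich, Numer. Math. **94**, 107 (2003).

[10] O. P. Bruno and F. Reitich, J. Opt. Soc. Am. A **10**, 1168 and 2307 (1993); Math. Comp. **63**, 195 (1994).

[11] F. Gancedo, E. García-Juárez, N. Patel and R. M. Strain, Adv. Math. **345**, 552 (2019).

[12] R. Granero-Belinchón and S. Scrobogna, Physica D **392**, 1 (2019).

[13] D. J. Bergman, Phys. Rep. **43**, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. **90**, 473 (1983); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[14] G. Tryggvason and H. Aref, J. Fluid Mech. **136**, 1 (1983).

[15] J. Wilkening and V. Vasan, arXiv:1406.5226.

[16] P. Constantin, D. Córdoba, F. Gancedo and R. M. Strain, J. Eur. Math. Soc. **15**, 201 (2013).

[17] Z. Słodkowski, Proc. Amer. Math. Soc. **111**, 347 (1991); L. Bers and H. L. Royden, Acta Math. **157**, 259 (1986). For an exposition see F. Gardiner, Y. Jiang and Z. Wang, arXiv:0802.2111.

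[18] L. Bers, Bull. Amer. Math. Soc. **66**, 94 (1960). For the related holomorphic period map on $H^{1/2}$ see S. Nag and D. Sullivan, Osaka J. Math. **32**, 1 (1995).
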